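\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}

\title{A one-trace proof of the Ikuta--Munemasa theorem\\
on pseudocyclic association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikuta and Munemasa proved that if the nontrivial relations of a pseudocyclic
association scheme are strongly regular graphs with the same eigenvalues, then
the principal part of its eigenmatrix encodes a symmetric design. We prove this
directly from the definitions, using one row sum and one trace. The proof needs
neither the orthogonality relations, nor the equality of valencies and
multiplicities, nor any theorem of design theory. We then show that the
hypothesis of equal eigenvalues can be deleted. Ikuta and Munemasa suspected
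this and verified it for at most four classes.
\end{abstract}

\section{The theorem and what is new}

\paragraph{Definitions.}
A (symmetric) \emph{association scheme} of class $d$ on $n$ points consists of
nonzero symmetric $(0,1)$-matrices $A_0=I,A_1,\dots,A_d$ of order $n$ whose sum
is the all-ones matrix $J$ and whose span is closed under multiplication. Its
common eigenspaces form an orthogonal decomposition
$\mathbb R^n=V_0\oplus V_1\oplus\dots\oplus V_d$, where $V_0$ is spanned by the
all-ones vector $\one$. The \emph{first eigenmatrix} $P$ has as its entry
$P_{hi}$ the eigenvalue of $A_i$ on $V_h$. Its \emph{principal part} is
$P_0=(P_{hi})_{1\le h,i\le d}$. The scheme is \emph{pseudocyclic} if
$V_1,\dots,V_d$ all have the same dimension $m$.

A \emph{strongly regular graph} is a regular graph with exactly two distinct
eigenvalues $r,s$ on $\one^\perp$, called its nontrivial eigenvalues. If its
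valency is $f$, we say that it has eigenvalues $f,r,s$. The graph may be
disconnected, and $r,s$ may be named in either order.

A \emph{$2$-$(d,k,\lambda)$ design} is a family of $k$-subsets (blocks) of a set
of $d$ points such that any two distinct points lie in exactly $\lambda$ blocks.
It is \emph{symmetric} if it has $d$ blocks. The trivial cases $k=1$ and $k=d-1$
are allowed; they arise from amorphous schemes.

\begin{theorem}[Ikuta and Munemasa {\cite[Theorem 3.1]{IM}}]\label{thm:main}
Suppose that the graphs $A_1,\dots,A_d$ of a pseudocyclic association scheme are
strongly regular with the same eigenvalues $f,r,s$. Then
\[
P_0=rM+s(J-M),
\]
where $M$ is an incidence matrix of a symmetric $2$-$(d,k,\lambda)$ design.
\end{theorem}

\paragraph{Previous work.}
The only earlier proof of Theorem~\ref{thm:main} that I know is the one in
\cite{IM}. It is short, but it rests on three standard theorems.
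\begin{enumerate}
\item[(a)] In a pseudocyclic scheme every nontrivial valency equals $m$
\cite[Proposition 2.2.7]{BCN}.
\item[(b)] The rows of $P$ satisfy the orthogonality relations
\cite[Chapter II]{BI}. Together with (a), these give $fJ+P_0P_0^T=nI$. One
substitutes $P_0=rM+s(J-M)$, expands, and solves for $MM^T$.
\item[(c)] If $d$ distinct $k$-subsets of a $d$-set meet pairwise in $\lambda$
points, then any two points lie in $\lambda$ of them (Ryser \cite{Ryser}). This
is the implicit last step, from the formulas for $MJ$ and $MM^T$ to a $2$-design.
\end{enumerate}
Infinite families of non-amorphous schemes satisfying the hypotheses were later
constructed in \cite{FWX,FMX}.

\paragraph{What is new.}
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} without (a), (b), (c) or
the matrix expansion, and uses no other theorem in their place. Instead of
intersecting two blocks, we count the blocks through two points. That is what
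the definition of a design asks for, and it can be read off from a single trace.

The idea of counting the common eigenvectors of two commuting, edge-disjoint
strongly regular graphs is due to van Dam \cite[Lemma 2]{vD}; see \cite{DKX} for
a recent use. The observation here is that one such count, which we carry out in
full, is already the design axiom.

Ikuta and Munemasa also remark that the assumption of equal eigenvalues ``seems
redundant'', and they report verifying this for $d\le4$.
Section~\ref{sec:redundant} proves it for all $d$. I have not found that
statement in the literature. It is not needed for Theorem~\ref{thm:main}.

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the points $1,\dots,d$ and the $d$ blocks
\[
B_h=\{\,i\in\{1,\dots,d\}: P_{hi}=r\,\}\qquad(1\le h\le d).
\]
Their block-point incidence matrix $M$ satisfies $P_0=rM+s(J-M)$.

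\emph{All blocks have the same size.} The matrix $A_1+\dots+A_d=J-I$ acts on
$V_h$ as $-1$, so
\begin{equation}\label{eq:k}
ds+(r-s)\,|B_h|=-1 .
\end{equation}

\emph{Any two points lie in the same number of blocks.} Let the points $i\ne j$
lie in $\lambda_{ij}$ blocks, and consider $(A_i-sI)(A_j-sI)$. The two graphs
have no loops and no common edge, so every diagonal entry of this matrix is
$s^2$. It acts on $V_0$ as $(f-s)^2$. For $h\ge1$ it acts on $V_h$ as $(r-s)^2$
if $i,j\in B_h$, and as $0$ otherwise. Its trace is therefore
\begin{equation}\label{eq:lambda}
ns^2=(f-s)^2+m(r-s)^2\lambda_{ij}.
\end{equation}

Since $r\ne s$, equations \eqref{eq:k} and \eqref{eq:lambda} show that $|B_h|$
and $\lambda_{ij}$ are constant.
\end{proof}

The proof also gives the parameters:
\[
k=-\frac{ds+1}{r-s},\qquad \lambda=\frac{ns^2-(f-s)^2}{m(r-s)^2}.
\]
Here $1\le k\le d-1$, because both $r$ and $s$ occur in $P_0$. For instance,
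Example~1 of \cite{IM} has $n=4096$, $d=15$, $f=m=273$, $r=17$ and $s=-15$. The
formulas give $k=224/32=7$ and $\lambda=838656/279552=3$, the parameters of
$\mathrm{PG}(3,2)$.

\paragraph{Remark.}
Equation \eqref{eq:k} is common to both proofs, and \eqref{eq:lambda} replaces
all the rest of the original argument. The fact $\tr A_iA_j=0$ behind
\eqref{eq:lambda} is also the starting point of the orthogonality relations.
However, the usual route from it to the row relations (b) goes on to invert the
square matrix $P$, whereas we use squareness only to count the blocks.

For this reason our argument applies even when there is no association scheme.
Let the complete graph $K_n$ be decomposed into $d$ strongly regular graphs that
have the same eigenvalues $f,r,s$ and commuting adjacency matrices. Choose a
basis of $\one^\perp$ consisting of common eigenvectors, and use the $n-1$ lines
they span in place of $V_1,\dots,V_d$. Then \eqref{eq:k} and \eqref{eq:lambda}
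hold with $m=1$. They give a $2$-design on $d$ points with $n-1$ blocks,
repetitions allowed.

\section{The eigenvalue hypothesis is redundant}\label{sec:redundant}

\begin{theorem}\label{thm:redundant}
If the graphs $A_1,\dots,A_d$ of a pseudocyclic association scheme are all
strongly regular, then they have the same valency and the same nontrivial
eigenvalues.
\end{theorem}

Write $f_i$ for the valency of $A_i$, and write
$A_iA_j=\sum_{\ell=0}^d p_{ij}^{\ell}A_\ell$. The coefficients $p_{ij}^\ell$ are
entries of $A_iA_j$, so they are integers. The first step below is a known
property of pseudocyclic schemes (\cite[Proposition 2.2.7]{BCN}; see also
\cite{MP}). We include its proof to keep the paper self-contained.

\begin{proof}
\emph{Step 1: for $1\le i\le d$ we have $f_i=m$ and
$\sum_{j=1}^d p_{jj}^i=m-1$.}

The span of $A_0,\dots,A_d$ has a second basis, consisting of the orthogonal
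projections onto $V_0,\dots,V_d$. Let $t_i$ be the trace of multiplication by
$A_i$ on this span. Computing it in both bases, and noting that $p_{i0}^0=0$, we
get
\[
t_i=\sum_{h=0}^dP_{hi}=\sum_{j=1}^d p_{ij}^j\in\mathbb Z .
\]
Since $P_{0i}=f_i$, the ordinary trace of $A_i$ is
\[
0=\tr A_i=f_i+m(t_i-f_i).
\]
Thus each $f_i$ is a positive multiple of $m$. As $f_1+\dots+f_d=n-1=dm$, we
obtain $f_i=m$, and then $t_i=m-1$. Finally, for $1\le j\le d$,
\[
nm\,p_{ij}^j=\tr(A_iA_jA_j)=nm\,p_{jj}^i ,
\]
so $\sum_{j=1}^d p_{jj}^i=t_i=m-1$.

\emph{Step 2: the parameters agree.}

Since $A_j$ is strongly regular of valency $m$, there are numbers $a_j,c_j$ with
\begin{equation}\label{eq:srg}
A_j^2=mI+a_jA_j+c_j(J-I-A_j).
\end{equation}
So $p_{jj}^j=a_j$, and $p_{jj}^i=c_j$ for $i\ne0,j$. Step~1 now reads
\[
(a_i-c_i)+(c_1+\dots+c_d)=m-1,
\]
so $a_i-c_i$ does not depend on $i$. Applying \eqref{eq:srg} with $j=i$ to
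$\one$ gives
\[
m^2=m+(a_i-c_i)m+c_i(n-1),
\]
so $c_i$ does not depend on $i$ either. By \eqref{eq:srg}, the two nontrivial
eigenvalues of $A_i$ are the roots of $x^2-(a_i-c_i)x-(m-c_i)$. Hence they are
the same for every $i$.
\end{proof}

Combining the two theorems gives the statement that Ikuta and Munemasa expected.

\begin{corollary}
In every pseudocyclic association scheme of class $d$ whose nontrivial relations
are all strongly regular, these graphs have common nontrivial eigenvalues $r,s$,
and $P_0=rM+s(J-M)$ for an incidence matrix $M$ of a symmetric
$2$-$(d,k,\lambda)$ design. \qed
\end{corollary}

\end{document}
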